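\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Exact rank reduction]{Exact rank reduction and highest ranks of
string C-group representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the hypothesis of the Rank Reduction Theorem of Brooksbank and Leemans by a
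necessary and sufficient condition. We also prove the sharp bound $d+1$ for the rank of an
irreducible string C-group with a faithful absolutely irreducible module of dimension $d$
over any field. With these tools we determine all ranks of string C-group representations
of the simple groups $\Omega(2m+1,q)$ with $m\geq2$ and $q\neq3$, and of $\Orth^\pm(2m,q)$
and $G_2(q)$ for even $q\geq4$. This confirms the conjecture of Brooksbank and Leemans on
rank gaps for the simple groups listed, proves a prediction of Brooksbank, and answers a
question of Chen.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} abstract regular polytope, string C-group, rank reduction,
classical group.

\noindent\textbf{2020 Math Subj. Class:} 52B11, 20D06, 20G40.

\section{Introduction}
Brooksbank and Leemans~\cite{BL} showed that a Petrie-like operation, which goes back
to~\cite{HL} and was applied to the symmetric groups in~\cite{FL}, often lowers the rank of
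an abstract regular polytope without changing its group. They observed that their hypothesis
is not necessary, but it remains the one in use; see~\cite{Br,CR,Chen}. Here we determine
exactly when the operation succeeds. We also bound the rank from which it can start, and so
find all possible ranks for several families of groups.

An {\em sggi} of rank $n$ is a group $G$ with a generating sequence of involutions
$\rho_0,\ldots,\rho_{n-1}$ in which $\rho_i$ and $\rho_j$ commute whenever $|i-j|>1$. It is
a {\em string C-group}, or a {\em string C-group representation} of $G$, if it has the
{\em intersection property}
\[
\la\rho_i\mid i\in I\ra\cap\la\rho_i\mid i\in J\ra=\la\rho_i\mid i\in I\cap J\ra
\qquad\mbox{for all } I,J\subseteq\{0,\ldots,n-1\}.
\]
Its {\em Schl\"afli type} lists the orders $p_i=|\rho_{i-1}\rho_i|$, and it is
{\em irreducible} if every $p_i$ exceeds $2$. For string C-group representations of a
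directly indecomposable group, irreducibility is automatic. The {\em reduced sequence} is
\[
\rho_1,\ \rho_0\rho_2,\ \rho_3,\ \ldots,\ \rho_{n-1}.
\]
For $2\leq j\leq n-1$ put
\[
K_j=\la\rho_0\rho_2,\rho_3,\ldots,\rho_j\ra,\qquad H_j=\la\rho_1,K_j\ra,
\]
and define
\[
h=\min\{j\colon\rho_0\in H_j\},\qquad k=\min\{j\colon\rho_0\in K_j\},
\]
where $\min\emptyset=\infty$. Clearly $h\leq k$. These two numbers decide the matter.

\begin{theorem}[Exact Rank Reduction]
\label{thm:main}
Let $(G;\{\rho_0,\ldots,\rho_{n-1}\})$ be a string C-group of rank $n\geq4$.
\begin{enumerate}
\item[(a)] The reduced sequence generates $G$ if and only if $h<\infty$.
\item[(b)] It has the intersection property if and only if $k=h$ or $k=\infty$.
\item[(c)] If the original sequence is irreducible, then so is the reduced one, and $h\geq3$.
\end{enumerate}
\end{theorem}

The theorem of Brooksbank and Leemans~\cite[Theorem 1.1]{BL} is the irreducible case with
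$k=3$. We shall see that $k=3$ is equivalent to $p_3$ being odd, so their theorem is part~(a)
of the next result. Parts~(b) and~(c) allow $p_3$ to be even.

\begin{corollary}
\label{coro:main}
Let $(G;\{\rho_0,\ldots,\rho_{n-1}\})$ be an irreducible string C-group of rank $n\geq4$.
The reduced sequence is a string C-group representation of $G$ in each of these cases:
\begin{enumerate}
\item[(a)] $p_3$ is odd;
\item[(b)] the reduced sequence generates $G$, and either $n=4$ or some homomorphism
$\la\rho_2,\ldots,\rho_{n-1}\ra\to\{\pm1\}$ sends $\rho_2$ to $-1$ and the other generators to $1$;
\item[(c)] $n\geq5$, the involutions $\rho_2$ and $\rho_4$ are conjugate in
$\la\rho_2,\rho_3,\rho_4\ra$, and $H_3\neq\la\rho_0,\rho_1,\rho_2,\rho_3\ra$.
\end{enumerate}
\end{corollary}

Both results are proved in Section~\ref{sec:proof}, where we also show that generation alone
is insufficient in every rank $n\geq5$. To know that repeated reduction has produced all
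ranks of a group, one needs an upper bound. Section~\ref{sec:linear} supplies one.

\begin{theorem}
\label{thm:dim}
Let $F$ be a field and $G$ an absolutely irreducible subgroup of $\GL(d,F)$. Every
irreducible string C-group representation of $G$ has rank at most $d+1$.
\end{theorem}

The bound is attained for every $d\geq3$, by $\Sym(d+2)$ in a characteristic dividing $d+2$.
Let $\rk(G)$ be the set of ranks of string C-group representations of $G$. The constructions
of Section~\ref{sec:construct} and the analysis of extremal cases in Section~\ref{sec:top}
give our last theorem. Recall that $\Omega(2m+1,q)\cong\Sp(2m,q)$ when $q$ is even.

\begin{theorem}
\label{thm:ranks}
Let $m\geq2$ and let $q$ be a prime power.
\begin{enumerate}
\item[(a)] If $q\geq4$, then $\rk(\Omega(2m+1,q))=\{3,\ldots,2m+1\}$.
\item[(b)] If $m\geq3$, then $\rk(\Sp(2m,2))=\{3,\ldots,2m\}$.
\item[(c)] If $q\geq4$ is even, then $\rk(\Orth^\pm(2m,q))=\{3,\ldots,2m\}$.
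\item[(d)] If $q\geq4$ is even, then $\rk(G_2(q))=\{3,4,5\}$.
\end{enumerate}
\end{theorem}

For even $q$, the existence of the ranks in (a) and (c) is~\cite[Theorem 1.4]{BL}, which
builds on~\cite{BFL}. These sets appear as the full sets of ranks in a table
of~\cite{Br}, but we know of no earlier proof of the upper bounds for general $m$. The case
$m=2$ of (a) is due to Brooksbank~\cite{Br}, who predicted there that rank $2m+1$ occurs for
all $m$ and all $q\geq4$. The ranks in (d) were constructed by Chen~\cite{Chen} and
independently, as reported in that paper, by Gvozdev and Nuzhin. Whether there are others
is~\cite[Question 4.1]{Chen}.

\section{The Exact Rank Reduction Theorem}
\label{sec:proof}
Induction on~\cite[Proposition 2E16(a)]{ARP} gives the following test.

\begin{proposition}
\label{arp}
An sggi whose generators $\sigma_1,\ldots,\sigma_r$ are distinct is a string C-group if and
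only if
\begin{equation}
\label{eq:test}
\la\sigma_a,\ldots,\sigma_{b-1}\ra\cap\la\sigma_{a+1},\ldots,\sigma_b\ra
=\la\sigma_{a+1},\ldots,\sigma_{b-1}\ra
\end{equation}
whenever $1\leq a$ and $a+2\leq b\leq r$.
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
We refine the argument of~\cite{BL}. Part (a) holds because $G=\la\rho_0,H_{n-1}\ra$.

For (b), put $\sigma_2=\rho_0\rho_2$ and $\sigma_i=\rho_i$ for the other $i\geq1$. These are
distinct involutions and form an sggi. If $a\geq2$, the left side of~\eqref{eq:test} lies in
\[
\la\rho_0,\ldots,\rho_{b-1}\ra\cap\la\rho_{a+1},\ldots,\rho_b\ra
=\la\rho_{a+1},\ldots,\rho_{b-1}\ra,
\]
so~\eqref{eq:test} holds. For $a=1$ the condition reads $H_{b-1}\cap K_b=K_{b-1}$. The
intersection property of $G$ gives
\[
K_{b-1}\leq H_{b-1}\cap K_b\leq\la\rho_0,\rho_2,\ldots,\rho_{b-1}\ra
=K_{b-1}\cup\rho_0K_{b-1},
\]
the equality holding because $\rho_0$ centralizes $K_{b-1}$. The condition therefore fails
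exactly when $\rho_0$ lies in $H_{b-1}$ and $K_b$ but not in $K_{b-1}$, that is, when
$h<b=k$. This proves (b).

Now assume irreducibility. Certainly $\rho_0\rho_2$ does not commute with $\rho_3$. If it
commuted with $\rho_1$, then $\rho_0\rho_1\rho_0=\rho_2\rho_1\rho_2$ would lie in
$\la\rho_0,\rho_1\ra\cap\la\rho_1,\rho_2\ra=\la\rho_1\ra$, forcing $p_1=2$. So the reduced
sequence is irreducible, and $\rho_1$ commutes with no involution of $\la\rho_0,\rho_2\ra$.
Every four-subgroup of a dihedral group contains a central involution. Hence
$\la\rho_0,\rho_2\ra\not\leq H_2$, and $h\geq3$. \hfill$\Box$
\medskip

\noindent{\bf Proof of Corollary~\ref{coro:main}.}
The subgroup $K_j$ of $\la\rho_0\ra\times\la\rho_2,\ldots,\rho_j\ra$ projects onto the second
factor. (It is a sesqui-extension in the sense of~\cite{FLM}.) It omits $\rho_0$ exactly when
it is the graph of a homomorphism from that factor to $\la\rho_0\ra$. Thus $k>j$ if and only
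if some homomorphism $\la\rho_2,\ldots,\rho_j\ra\to\{\pm1\}$ sends $\rho_2$ to $-1$ and the
other generators to $1$. In particular, $k=3$ if and only if $p_3$ is odd.

Recall that $3\leq h\leq k$. In case (a) we get $h=k=3$. In case (b), $h$ is finite, and
either $k=\infty$ or $h=k=3$. In case (c) we have $k\leq4$ and $h\geq4$, so $h=k=4$.
\hfill$\Box$
\medskip

\noindent{\bf Generation is not enough.}
Reducing the Coxeter generators of $\Sym(7)$ from the right gives the irreducible string C-group
\[
(1,2),\quad(2,3),\quad(3,4),\quad(4,5)(6,7),\quad(5,6).
\]
The conjugates of $(2,3)$ in $H_3$ include $(1,4)$, $(1,5)$ and $(2,5)$, so $h=3$. Those of
$(5,6)$ in $K_4$ include $(4,7)$ and $(3,7)$, so $K_4$ contains $(3,4)$ and $(1,2)$. As
$p_3=6$, we have $k=4$. The reduced sequence thus generates $\Sym(7)$ but lacks the
intersection property.

Examples of higher rank follow by a standard extension. Given a finite irreducible string
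C-group $G$ of rank $n$, let $M$ be its permutation module over $\F_2$ on the cosets of
$\la\rho_0,\ldots,\rho_{n-2}\ra$, and let $\rho_n\in M$ be the basis vector of the trivial
coset. Then $\rho_0,\ldots,\rho_n$ make $M\rtimes G$ an irreducible sggi. The retraction onto
$G$ proves the new instances of~\eqref{eq:test}, and finite values of $h$ and $k$ are unchanged.

\section{Linear groups}
\label{sec:linear}
The dimension bound needs neither involutions nor the intersection property. Let $V$ have
dimension $d$ over an algebraically closed field. A {\em string} on $V$ is a sequence
$x_1,\ldots,x_n\in\End(V)$, with $n\geq2$, in which $x_i$ and $x_j$ commute if and only if
$|i-j|\neq1$. It is {\em simple} if no proper nonzero subspace is invariant under all the
$x_i$. Reversing or transposing a simple string gives another. Let $\A_j$ and $\B_j$ be the
unital algebras generated by $x_1,\ldots,x_j$ and by $x_j,\ldots,x_n$, respectively. We use
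Burnside's theorem on irreducible matrix algebras without further comment.

\begin{lemma}
\label{lem:grow}
Let $x_1,\ldots,x_n$ be a simple string with $n\geq3$. Let $W\neq0$ be a subspace invariant
under all $x_i$ with $i\neq2$, and put $W_j=\A_jW$ for $1\leq j\leq n$.
\begin{enumerate}
\item[(a)] $W_j$ is invariant under all $x_i$ with $i\neq j+1$. As a $\B_{j+2}$-module it is
a sum of homomorphic images of $W$.
\item[(b)] If $j<n$ and $W_j\neq V$, then $W_j<W_{j+1}$.
\item[(c)] If $x_n$ is scalar on $W$, then it is scalar on $W_{n-2}$, and
$W=W_1<\cdots<W_{n-2}<V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\A_j$ commutes with $\B_{j+2}$. If $W_j=W_{j+1}$, then this subspace
is invariant under every $x_i$, which gives (b). Part (c) follows from (a) and (b), since
$x_n$ is not scalar on $V$.
\end{proof}

Theorem~\ref{thm:dim} follows from the next result on extending scalars.

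\begin{proposition}
\label{prop:string}
A simple string has length $n\leq d+1$. If $n=d+1$, then $\A_{n-1}=\B_2=\End(V)$ and one of
the following holds:
\begin{enumerate}
\item[(i)] each of $x_1$ and $x_n$ differs from a scalar by a map of rank one;
\item[(ii)] $d=4$ and $V=V_1\otimes V_2$, where $\dim V_i=2$, $\A_2=\End(V_1)\otimes1$ and
$\B_4=1\otimes\End(V_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d$. Assume $n\geq d+1$; as $d\geq2$, we have $n\geq3$. Let $W$ be a
simple $\B_3$-submodule of an eigenspace of $x_1$. Then $W\neq V$, and
Lemma~\ref{lem:grow} applies to $W$.

Suppose first that $x_n$ acts on $W$ as a scalar $\lambda$. By Lemma~\ref{lem:grow}(c),
$d\geq\dim W+n-2$. Hence $n=d+1$, the subspace $W_{n-2}$ is a hyperplane, and $x_n-\lambda$
has rank one. Its image is a line invariant under all $x_i$ with $i\neq n-1$. The same
argument for the reversed string shows that $x_1-\mu=u\otimes\phi$ for a scalar $\mu$ and
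nonzero $u\in V$, $\phi\in V^*$. Lemma~\ref{lem:grow}(b), applied in $V$ and $V^*$, gives
$\A_du=V$ and $\phi\A_d=V^*$. So $\A_d$ contains every map of rank one, and equals $\End(V)$.
By symmetry $\B_2=\End(V)$, and (i) holds.

If $W$ is a hyperplane, we apply this argument to its annihilator and the transposed string.
We may therefore assume that $x_n$ is not scalar on $W$ and that $\dim W\leq d-2$.

By Schur's lemma, $n\geq4$ and $x_{n-1},x_n$ do not commute on $W$. Let $c\geq3$ be least
such that $x_c,\ldots,x_n$ restrict to a string on $W$. On $W$, the maps $x_3,\ldots,x_{c-1}$
commute with $\B_c$. Hence $W$ is a direct sum of copies of one simple $\B_c$-module $T$, on
which $x_c,\ldots,x_n$ form a simple string. Put $t=\dim T\geq2$ and $a=c-2$. By induction,
$n-c\leq t$.

Each of $W_1,\ldots,W_a$ is a direct sum of copies of $T$. If $a\geq2$, the nonzero element
$x_{c-1}x_c-x_cx_{c-1}$ of $\B_{a+1}$ annihilates $W$ and hence $W_{a-1}$. Then
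$W_{a-1}\neq V$, so $W_1<\cdots<W_a$. For every $a\geq1$, therefore, $\dim W_a\geq at$.

If $n-c<t$, then $at\leq d\leq n-1\leq a+t$. Since $t\leq d-2$, we have $a\geq2$. This forces
$a=t=2$, $c=d=4$, $n=5$ and $V=W_2$.

If $n-c=t$, then by induction $\B_{c+1}$ induces all of $\End(T)$. So $x_c$ agrees on $W_a$
with an element of $\B_{c+1}$. As $x_{c-1}$ commutes with $\B_{c+1}$ but not with $x_c$, we
get $W_a\neq V$. Thus $W_a<W_{a+1}$, and both are direct sums of copies of the simple
$\B_{c+1}$-module $T$. Now $(a+1)t\leq d\leq n-1=a+1+t$. This forces $a=1$, $t=2$, $c+1=d=4$,
$n=5$ and $V=W_2$.

In both cases $V$ is the sum of two copies of a two-dimensional simple $\B_4$-module. So
$V=V_1\otimes V_2$ with $\B_4=1\otimes\End(V_2)$ and $\A_2\leq\End(V_1)\otimes1$. A nonscalar
$2\times2$ matrix commutes only with the polynomials in itself. Since $x_3$ commutes with
$x_1$, it follows that $x_3=b_0+x_1b_1$ with $b_0,b_1\in\B_4$. Hence $\End(V)=\A_2\B_4$,
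which gives (ii). Moreover $b_1\neq0$, as $x_3$ does not commute with $x_2$. The algebra
$\B_4$ is simple, so $x_1\in\B_4(x_1b_1)\B_4\leq\B_2$. Thus $\B_2=\End(V)$, and
$\A_4=\End(V)$ by symmetry.
\end{proof}

\section{Orthogonal and symplectic groups}
\label{sec:construct}
We now construct the representations in Theorem~\ref{thm:ranks} that are not supplied
by~\cite{BL} and~\cite{Chen}. Standard facts about classical groups can be found in~\cite{Ta}.
\bigskip

\noindent{\bf Symplectic groups over \boldmath$\F_2$.}
In this family one step of the descent has $p_3=4$, and needs Corollary~\ref{coro:main}(c).

\begin{proposition}
\label{prop:sp2}
If $m\geq3$, then $\{3,\ldots,2m\}\subseteq\rk(\Sp(2m,2))$.
\end{proposition}

\begin{proof}
Put $e=2m-1$. Let $V$ consist of the even subsets of $\{1,\ldots,e,a,b,c\}$ modulo
complementation, with the parity of the intersection as symplectic form. Write $\tau_v$ for
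the transvection with centre $v$, so that $\tau_{\{i,j\}}$ is the transposition $(i,j)$. Put
$y=\{a,b\}$, $z=\{b,c\}$, and $f_i=\{i,a,b,c\}$ for $1\leq i\leq e$. The $f_i$ span
$\la y,z\ra^\perp$, their only relation is $\sum f_i=0$, and $(f_i,f_j)=1$ for $i\neq j$. Define
\[
s_i=\tau_{f_i}\tau_{f_i+z}\tau_z^{m+1}\colon\quad v\mapsto v+(v,f_i)z+(v,z)(f_i+mz).
\]
The $s_i$ are commuting involutions. The product $\prod_{i\in J}s_i$ sends $y$ to
\[
y+\sum_{i\in J}f_i+\Bigl(m|J|+\binom{|J|}{2}\Bigr)z,
\]
and sends $v\in z^\perp$ to $v+(v,\sum_{i\in J}f_i)z$. So $s_1\cdots s_e=\tau_z$, and the
$s_i$ are independent. Put
\[
x_i=(i,i+1)\quad(1\leq i<e),\qquad x_e=s_e,\qquad x_{e+1}=\tau_y.
\]
These generate an irreducible sggi $G$ of rank $2m$, and $x_1,\ldots,x_e$ are the Coxeter
generators of $C_2\wr\Sym(e)$.

{\em Generation.} The group $G$ contains $\la\tau_y,\tau_z\ra=\Sp(\la y,z\ra)$. It contains
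the transvection with centre $s_ey=f_e+y+mz$, and hence the one with centre $f_e+z=\{e,a\}$.
So it contains $\Sym(2m+2)$ and, by the definition of $s_e$, the transvections of all
$4$-subsets. Conjugating the transvection of a $2l$-subset by that of a $4$-subset meeting it
in one point gives the transvection of a $(2l+2)$-subset. In this way we reach all even
subsets of size at most $m+1$, so all transvections. Thus $G=\Sp(V)$.

{\em The intersection property.} Put $L_i=\la x_i,\ldots,x_e\ra$. By Proposition~\ref{arp},
we need $L_i\cap\la x_{i+1},\ldots,x_{e+1}\ra=L_{i+1}$ for $1\leq i<e$. A subgroup of $L_i$
properly containing $L_{i+1}$ contains $s_i$: either it moves the point $i$, and so conjugates
some $s_j$ with $j>i$ to $s_i$, or it equals $\la s_i\ra\times L_{i+1}$. It is therefore enough
to show that $s_i\notin\la x_{i+1},\ldots,x_{e+1}\ra$.

If $i\geq2$, that group fixes the vector $\{i-1,i\}$, whereas $s_i$ does not. For $i=1$,
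take the quadratic form $Q$ polarizing to our symplectic form with $Q(y)=1$, $Q(z)=0$, and
$Q(f_j)=m$ for $j\geq2$. The map $s_j$ preserves $Q$ exactly when $Q(f_j)=m$. So
$x_2,\ldots,x_{e+1}$ preserve $Q$, but $s_1$ does not, since
$Q(f_1)=(e-1)m+\binom{e-1}{2}=m+1$ in $\F_2$.

{\em Lower ranks.} Put $w_j=x_jx_{j-2}x_{j-4}\cdots$. The successive reductions are
\[
S_j=(w_j,\ w_{j+1},\ x_{j+2},\ \ldots,\ x_{e+1}),\qquad 1\leq j\leq e-2.
\]
For $j\leq e-4$, the sequence $S_j$ has $p_3=3$. By Corollary~\ref{coro:main}(a), the
sequences $S_1,\ldots,S_{e-3}$ give the ranks $2m,\ldots,5$. The same reductions inside
$\Sym(e)$ show that $\la w_{e-3},w_{e-2},x_{e-1}\ra=\Sym(e)$.

For $S_{e-3}$, the group $H_3=\la w_{e-2},w_{e-1},x_e\ra$ has dihedral image in $\Sym(e)$, so
it is proper in $\la w_{e-3},w_{e-2},x_{e-1},x_e\ra$. The transvections $x_{e-1}$ and
$x_ex_{e+1}x_e$ have non-orthogonal centres, so they generate $\Sym(3)$ and are conjugate in
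it. By Corollary~\ref{coro:main}(c), $S_{e-2}$ gives rank $4$. Finally, $w_{e-1}w_{e-2}$ is an
$e$-cycle and $e$ is odd. Corollary~\ref{coro:main}(a) applied to the reverse of $S_{e-2}$
gives rank $3$.
\end{proof}

\noindent{\bf Orthogonal groups in odd characteristic.}
We use strings of reflections, as in~\cite{MS,BFL}, and negate them, as in~\cite{Br}. To treat
all dimensions over a fixed field we must allow degenerate subspaces and control the discriminant.

Let $q\geq5$ be a power of an odd prime $p$, and let $d\geq5$ be odd. Let $V$ have basis
$v_1,\ldots,v_d$ over $\F_q$, with a symmetric form given by
\[
(v_i,v_i)=1,\qquad(v_i,v_{i+1})=t_i\neq0,\qquad(v_i,v_j)=0\quad(|i-j|>1).
\]
The leading principal minors of the Gram matrix satisfy
\[
D_0=D_1=1,\qquad D_j=D_{j-1}-t_{j-1}^2D_{j-2}.
\]
So no two consecutive minors vanish. The same applies to any run of consecutive basis vectors,
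read in either direction. Assume $D_d\neq0$.

Write $r_v$ for the reflection in $v$, put $r_i=r_{v_i}$, and let $\theta$ be the spinor norm,
with $\theta(r_v)=(v,v)$ modulo squares. For $U\leq V$ put
\[
\Gamma(U)=\{g\in\Orth(V)\colon[V,g]\leq U,\ \theta(g)=1\},
\]
where $[V,g]=(g-1)V$. Then $\Gamma(U)\cap\Gamma(U')=\Gamma(U\cap U')$. If $U$ is nondegenerate,
$\Gamma(U)$ is the kernel of $\theta$ in $\Orth(U)$. If $U=U_0\perp\la z\ra$ has radical
$\la z\ra$, then $\Gamma(U)=E\rtimes\Gamma(U_0)$. Here $E$, the kernel of the action on
$U/\la z\ra$, consists of the Eichler (or Siegel) transformations determined by $z$ and the
vectors of $U_0$, and $E\cong U_0$ as a $\Gamma(U_0)$-module.

For an interval $I$ of indices put $V_I=\la v_i\mid i\in I\ra$. Call $I$ {\em full} if
$\la r_i\mid i\in I\ra=\Gamma(V_I)$. Singletons are full.

\begin{lemma}
\label{lem:full}
Let $I$ be a full interval with $|I|\geq3$, and assume that $V_I$ is nondegenerate if $|I|=3$.
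Then every interval containing $I$ is full.
\end{lemma}

\begin{proof}
It suffices to adjoin one neighbouring basis vector $v$. Put $U_0=V_I$, $U=U_0+\la v\ra$ and
$H=\la\Gamma(U_0),r_v\ra$. We show that $H=\Gamma(U)$.

If $U$ is degenerate, then $U_0$ is not, and $v=u+z$ with $u\in U_0$ and $z$ spanning the
radical. Now $1\neq r_ur_v\in H\cap E$. As $\Omega(U_0)$ is irreducible on $U_0$ even over
$\F_p$, we get $E\leq H$, as required.

Let $U$ be nondegenerate, and work inside $U$. Write $U_0=w^\perp$, so that $\Gamma(U_0)$ is
the stabilizer of the vector $w$ in $\Gamma(U)$. Since $v$ is neither in $U_0$ nor orthogonal
to it, $w'=r_vw$ is not in $\la w\ra$.

If $\dim U=4$, then $\Omega(U_0)\cong\PSL(2,q)$ maps to a diagonal or subfield subgroup of
$\mathrm{P}\Omega(U)$, which is $\PSL(2,q)\times\PSL(2,q)$ or $\PSL(2,q^2)$, respectively.
Every proper subgroup containing this image normalizes it; in the second case this follows from
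Dickson's list~\cite[II.8.27]{Hu}. For $i\in I$, the element $r_vr_i$ of $H\cap\Omega(U)$ moves
$\la w\ra$, so does not normalize the image. Since $\Omega(U)$ is perfect, $\Omega(U)\leq H$
and $H=\Gamma(U)$.

Suppose $\dim U\geq5$. The reflections $r_x$ with $(x,x)=1$ generate $\Gamma(U)$, so we show
that each lies in $H$. We may assume $(x,w)\neq0$. Replacing $x$ by $r_vx$ disposes of the case
$x\in\la w\ra$, so assume also $x\notin\la w\ra$. Both $\la x,w\ra^\perp$ and
$\la w,w'\ra^\perp=\la v,w\ra^\perp$ contain nondegenerate planes, and such a plane represents
every element of $\F_q$. Completing the square in the first plane, we find $y$ with
\[
(y,x)=0,\qquad(y,w)=(w',w),\qquad(y,y)=(w,w).
\]
If $y\in\la w\ra$, then $y=0$, contrary to $(w',w)\neq(w,w)$. So Witt's theorem gives an
isometry $g$ fixing $w$ and taking $w'$ to $y$. Adjusting $g$ by a reflection in a vector of
the second plane, we may take $g\in\Gamma(U_0)$. Then $gr_v\in H$ takes $w$ to $y$, so
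$(gr_v)^{-1}x\in U_0$ and $r_x\in H$.
\end{proof}

\begin{lemma}
\label{lem:scalars}
The $t_i$ can be chosen so that
\begin{enumerate}
\item[(1)] all intervals of size $2$ or $3$ in $\{2,\ldots,d-1\}$ are full, and those of size
$3$ span nondegenerate subspaces;
\item[(2)] $r_ir_{i+1}$ has odd order for $i\geq2$;
\item[(3)] $D_d$ is a nonzero square.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $r_ir_{i+1}$ has trace $4t_i^2-2$ on $\la v_i,v_{i+1}\ra$. Its order is $p$, $3$ or
$4$ when $t_i^2$ is $1$, $1/4$ or $1/2$, respectively.

If $q=p$, put $t=1$. Otherwise let $\ell\geq5$ be the odd one of $(q\pm1)/2$. In a suitable
nondegenerate plane, $\ker\theta$ is dihedral of order $2\ell$. Pairs of its reflections give
$(\ell-1)/2\geq2$ values of $t_i^2$, other than $0$ and $1$, for which the product has odd
order. Choose $t$ giving order exactly $\ell$. In either case set $t_2=\cdots=t_{d-2}=t$.
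Comparing orders shows that the intervals of size $2$ in (1) are full.

An interval of size $3$ in (1) has Gram determinant $1-2t^2\neq0$. The elements $r_ir_{i+1}$
and $r_{i+1}r_{i+2}$ of $\Omega(3,q)\cong\PSL(2,q)$ have the same trace and the same odd order,
which is at least $5$, and their product is an involution. We check against Dickson's list that
they generate this group. In a Borel or dihedral subgroup, the elements of odd order generate a
group of odd order. The groups $\Alt(4)$ and $\Sym(4)$ have no elements of the required order,
and neither do subfield subgroups, since $\ell>\sqrt q+1$. A proper subgroup $\Alt(5)$ can arise
only for $q=9$. There, equality of traces would make our two elements conjugate in $\Alt(5)$,
but a product of two conjugate elements of order $5$ in $\Alt(5)$ is never an involution. This
proves (1).

It remains to choose $t_1$ and $s=t_{d-1}$. Define $\Delta_0=\Delta_1=1$ and
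$\Delta_j=\Delta_{j-1}-t^2\Delta_{j-2}$. Then
\[
D_d=A-t_1^2B,\qquad A=\Delta_{d-2}-s^2\Delta_{d-3},\qquad B=\Delta_{d-3}-s^2\Delta_{d-4}.
\]
We first arrange (2) and $AB\neq0$. If $q\neq p$, at least three values of $s^2$ satisfy (2),
counting $s^2=1$, and each of $A,B$ vanishes for at most one of them. If $q=p$, the $\Delta_j$
repeat the pattern $1,1,0,-1,-1,0$, and $s=1/2$ gives $A,B\in\{\pm1,\pm1/4,\pm3/4\}$. Now
$\xi^2+Bt_1^2=A$ has at least $q-1$ solutions $(\xi,t_1)$, of which at most four have
$\xi t_1=0$. This gives (3) for $q\geq7$.

Let $q=5$. If $d\equiv1,3\pmod 6$, take every $t_i=1$; then $D_d=\pm1$ is a square. If
$d\equiv5\pmod6$, take instead $t_1=t_{d-2}=t_{d-1}=2$ and all other $t_i=1$. Then
$(D_{d-3},\ldots,D_d)=(2,1,3,4)$, giving (3). As $2^2=1/4$ in $\F_5$, the value $t_i=2$ gives
order $3=(q+1)/2$. So (2) holds and $\{d-2,d-1\}$ is full. The interval $\{d-3,d-2,d-1\}$ has
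Gram determinant $1$, and is full because elements of orders $5$ and $3$ generate $\PSL(2,5)$.
\end{proof}

\begin{proposition}
\label{prop:odd}
If $d\geq5$ and $q\geq5$ are odd, then $\{3,\ldots,d\}\subseteq\rk(\Omega(d,q))$.
\end{proposition}

\begin{proof}
Choose the $t_i$ as in Lemma~\ref{lem:scalars}. By Lemma~\ref{lem:full}, all intervals in
$\{2,\ldots,d-1\}$ are full, and so is $\{1,\ldots,d\}$. For the sequence $r_1,\ldots,r_d$, the
left side of~\eqref{eq:test} lies in $\Gamma(\la v_{a+1},\ldots,v_{b-1}\ra)$, which equals the
right side. So this sequence is a string C-group representation of $\Gamma(V)$. Since
$\theta(-1)=D_d$ is a square, $\Gamma(V)=\{\pm1\}\times\Omega(V)$.

The projection onto $\Omega(V)$ sends $r_i$ to $-r_i$, and is injective on $\Gamma(U)$ for every
$U<V$. So it preserves~\eqref{eq:test}, provided that no $g\in\la r_1,\ldots,r_{d-1}\ra$ has
$-g\in\la r_2,\ldots,r_d\ra$. Such a $g$ would fix a vector $w\neq0$ orthogonal to
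$v_1,\ldots,v_{d-1}$, whence $w\in[V,-g]\leq\la v_2,\ldots,v_d\ra$. The equations $(w,v_i)=0$
would then force the coordinates of $w$ to vanish one after another.

Thus $-r_1,\ldots,-r_d$ is a string C-group representation of $\Omega(V)$, with $p_i$ odd for
all $i\geq3$. Reduction preserves this last property, so Corollary~\ref{coro:main}(a) gives all
ranks down to $3$.
\end{proof}

\section{Highest ranks}
\label{sec:top}
In this section $V$ has dimension $d$ over the algebraic closure $F$ of $\F_p$ and carries a
nondegenerate bilinear form. If $p=2$, the form is alternating and $d\geq4$. If $p$ is odd, it is
symmetric and $d\geq5$ is odd. A {\em reflection} is an isometry $x$ of order $2$ whose
{\em centre} $[V,x]$ is one-dimensional; for $p=2$ this means a transvection.

We need the classification of finite irreducible groups generated by reflections. For $p=2$ it
was completed by Kantor~\cite{Ka} (the full list is in~\cite[Theorem 1.4]{Eb}). For odd $p$ it
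is due to Wagner~\cite{Wa} and to Zalesski\u{\i} and Sere\v{z}kin~\cite{ZS}. Retaining only the
groups that preserve a form as above, we have the following statement.

\begin{theorem}
\label{thm:class}
A finite irreducible group $R$ of isometries of $V$ generated by reflections has one of these types.
\begin{enumerate}
\item[(C)] $V=V_0\otimes F$ for a symplectic or quadratic space $V_0$ over a finite subfield.
If $p=2$, then $R=\Sp(V_0)$ or $\Orth(V_0)$. If $p$ is odd, then $\Omega(V_0)\leq R\leq\Orth(V_0)$.
\item[(P)] $R=\Sym(e)$ on its fully deleted permutation module, with $e\in\{d+1,d+2\}$; or $p$
is odd and $R$ is the Weyl group $W(B_d)$ or $W(D_d)$, acting by signed permutations on $e=d$
coordinates.
\item[(E)] $p$ is odd, $d=7$, and $R=W(E_7)\cong\{\pm1\}\times\Sp(6,2)$.
\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:top}
Let $G$ be $\Orth^\pm(d,q)$ with $d,q\geq4$ even, or $\Sp(d,2)$ with $d\geq6$, or $\Omega(d,q)$
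with $dq$ odd and $d\geq5$. Then $d+1\notin\rk(G)$.
\end{proposition}

\begin{proof}
Suppose $x_1,\ldots,x_{d+1}$ is a string C-group representation of $G$. As $G$ is directly
indecomposable, this is a simple string on the natural module $V$ over $F$.
\smallskip

{\em Step 1: reflections at both ends.} In case (ii) of Proposition~\ref{prop:string} we have
$p=2$ and $G\leq\Orth(4,F)=\SL(2,F)\wr C_2$. The involutions outside the base group are
transvections, so $x_1,x_2,x_4,x_5$ lie in the base group. Since $G$ does not, $x_3$ interchanges
the two factors. The projections of $x_1,x_2$ to one factor do not commute, so have trivial
common centralizer there. Hence $x_5$ lies in the other factor and cannot commute with $x_3$.

So case (i) holds: up to sign, $x_1$ and $x_{d+1}$ are reflections. Call their centres $U_1$ and
$U'$, and put $U_j=\A_jU_1$. By Lemma~\ref{lem:grow}, $\dim U_j=j$ for $j\leq d$ and
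$U_{d-1}=U'^\perp$. Also $x_{j+1}$ does not preserve $U_j$ if $j<d$.

Let $j<d$. The subspace $U_j$ is $\B_{j+2}$-invariant and orthogonal to $U'$, so it is orthogonal
to $\B_{j+2}U'$. The latter has dimension $d-j$, by symmetry, and so equals $U_j^\perp$. Since
$x_j$ is scalar on $U'$, it is scalar on $U_j^\perp$. Likewise it is scalar on $U_{j-2}$ if
$j\geq3$. Hence, for a suitable sign,
\begin{equation}
\label{eq:local}
[V,\pm x_j]\leq U_j;\qquad\mbox{and}\qquad[V,x_j]\leq U_j\cap U_{j-2}^\perp
\quad\mbox{if $p=2$ and $j\geq3$.}
\end{equation}
An involution $x$ is scalar on $[V,x]$, whereas $x_2$ is not scalar on $U_2$. So $x_2$ is a
reflection up to sign, and by symmetry so is $x_d$.

Put $X=\la-1,x_1,\ldots,x_d\ra$. The intersection property gives $x_{d+1}\notin X$ (for odd $p$,
use also that $\det(-1)=-1$). Let $R\trianglelefteq X$ be generated by the $X$-conjugates of the
two reflections $\pm x_1,\pm x_2$. Join two of their centres if they are not orthogonal. The
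centres of $\pm x_1$ and $\pm x_2$ are joined, and every $x_i$ fixes one of these two, so the
graph is connected. The centres span $U_d=V$. A nonzero $R$-invariant subspace therefore contains
one centre, hence all, and $R$ is irreducible. Define $X'$ and $R'$ in the same way from the
reversed string.
\smallskip

{\em Step 2: type} (C). If $G=\Sp(d,2)$, then $R<G$ forces $R=\Orth(V_0)$. So $R$ preserves a
unique quadratic form polarizing to the given form, and $X$ preserves it too.

If $G$ is orthogonal, type (C) cannot occur. Indeed, $R$ preserves the quadratic form of $G$, so
$R\neq\Sp(V_0)$ and that form is a multiple of the one on $V_0$. By the Skolem--Noether theorem,
each $x_j$ with $j\leq d$ is a scalar multiple of an element of $\GL(V_0)$. We have
$x_1,x_2\in\pm R$, and for $j\geq3$ the map $x_j$ acts as $\pm1$ on $U_1$, which is spanned by a
vector of $V_0$. So $X\leq\GL(V_0)$, and $U_{d-1}$ is spanned by vectors of $V_0$. Up to sign,
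$x_{d+1}$ is the unique orthogonal reflection fixing $U_{d-1}$ pointwise. Hence
$G\leq\Orth(V_0)$. This gives $G\leq R$, since $G$ is perfect when $p$ is odd, contrary to
$x_{d+1}\notin X$.
\smallskip

{\em Step 3: type} (P). We claim that in this case
\begin{enumerate}
\item[$(*)$] every $x_i$ is a reflection up to sign, and the first $d-2$ products of consecutive
reflections have order $3$.
\end{enumerate}
Let $\epsilon_1,\ldots,\epsilon_e$ be the coordinate vectors. If $R=\Sym(e)$, then $X$ preserves
the class of transpositions, so $X=\pm R$. Otherwise $X$ normalizes the diagonal subgroup
$O_2(R)$, so consists of signed permutations. In both cases $X$ acts transitively on
$\{1,\ldots,e\}$.

If $R=W(B_d)$ and $U_1$ is a coordinate axis, then $U_{d-1}$ is a coordinate hyperplane and
$x_{d+1}\in\pm R$, a contradiction. So we may assume $U_1=\la\epsilon_1-\epsilon_2\ra$. All $x_i$
with $i\leq d$ and $i\neq2$ preserve $\{1,2\}$. Hence $x_2$ does not, and we may assume it
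induces $(2,3)$.

For $j\leq d-1$, consider the graph whose edges are the images of $\{1,2\}$ under
$\la x_1,\ldots,x_j\ra$, and let $I_j$ be the union of these edges. The graph is connected, as
each generator preserves the component containing $\{1,2\}$. The set $I_j$ is invariant under all
$x_i$ with $i\leq d$ and $i\neq j+1$. By transitivity, the $I_j$ increase strictly as long as
they are proper, so $|I_j|\geq j+1$. A spanning tree yields $\min(|I_j|-1,d)$ independent vectors
of $U_j$, so $|I_j|=j+1$. After relabelling, and changing signs of coordinates if $e=d$, we have
\[
I_j=\{1,\ldots,j+1\},\qquad U_{d-1}=\la\epsilon_a-\epsilon_b\mid a,b\leq d\ra.
\]

The group $\pm G$ contains at most one reflection with a given centre. If $e=d+2$, this gives
$\pm x_{d+1}=(d+1,d+2)\in R$, a contradiction. So $e\leq d+1$. For $j<d$, the map $x_j$ preserves
$U_{d-1}$, and is therefore a permutation $\pi_j$ up to sign. Here $\pi_1=(1,2)$ and
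$\pi_2=(2,3)$. For $j\geq3$, the permutation $\pi_j$ preserves every $I_i$ except $I_{j-1}$, so
it is $(j,j+1)$ or $(1,2)(j,j+1)$. When $d=4$ we have $e=5$, and this applies to $j=4$ as well.
For $j\geq4$, the second alternative does not commute with $\pi_2$. For $j=3$, it gives
$x_1=(x_3x_4)^3$, contrary to the intersection property. With Step 1, this proves $(*)$.
\smallskip

{\em Step 4: $G=\Sp(d,2)$.} Two non-commuting transvections of $G$ have product of order $3$, and
$G$ is not a quotient of $\Sym(d+2)$. So some $x_j$ is not a transvection. Take $j$ least; then
$3\leq j<d$. By $(*)$, both $R$ and $R'$ have type (C). Let $Q$ and $Q'$ be the quadratic forms
preserved by $X$ and $X'$ in Step 2. They are distinct, since $G$ preserves neither. Thus
$Q+Q'=(\,\cdot\,,z)^2$ for some $z\neq0$ fixed by $x_2,\ldots,x_d$. This means that
$[V,x_i]\leq z^\perp$ for $2\leq i\leq d$. As $X$ is irreducible, $U_1\not\leq z^\perp$.

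For $i<j$, let $u_i$ be the vector over $\F_2$ spanning the centre of $x_i$. Then
$U_i=\la u_1,\ldots,u_i\ra$, and $(u_a,u_b)=1$ exactly when $|a-b|=1$. So $U_i$ is nondegenerate
for even $i<j$. One of $j-2$ and $j-1$ is even, whence $U_j\cap U_{j-2}^\perp$ has dimension $2$.
By~\eqref{eq:local}, it equals $[V,x_j]$. If $j$ is even, then $x_j$ is trivial on
$U_{j-2}\oplus[V,x_j]=U_j$, although it moves $U_{j-1}$. If $j$ is odd, then $[V,x_j]$ contains
$u_1+u_3+\cdots+u_{j-2}$, so $u_1\in z^\perp$. Both are impossible.
\smallskip

{\em Step 5: $G$ orthogonal.} In type (E) we have $X=R$, since $\Sp(6,2)$ has no outer
automorphisms. Then $x_1,\ldots,x_7$ is a string C-group representation of $\Sp(6,2)$, contrary to
Step 4. So both $R$ and $R'$ have type (P). Applying $(*)$ from both ends, we see that all $d$
products of consecutive reflections have order $3$. For $p=2$ the $x_i$ are these reflections,
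and for odd $p$ they are their negatives. So $G$ is a quotient of $\Sym(d+2)$, which is false.
\end{proof}

For $G_2(q)$ we need one more observation.

\begin{lemma}
\label{lem:six}
Let $p=2$ and $d=6$. In a simple string $x_1,\ldots,x_6$ of involutions of $\Sp(V)$, one of
$x_1,x_6$ is a transvection.
\end{lemma}

\begin{proof}
Suppose not. Then $P=[V,x_1]$ and $P'=[V,x_6]$ have dimension $2$ or $3$, and the fixed space
$P'^\perp$ of $x_6$ has dimension at most $4$. By Lemma~\ref{lem:grow}(c), $x_6$ is nontrivial on
$P$. Choose $u\neq0$ in $(x_6-1)P\leq P\cap P'$.

Suppose $\dim P=2$. The only $x_6$-invariant line in $P$ is $\la u\ra$. If it were
$\B_3$-invariant, then $\A_4u\leq P'$ would have dimension at least $4$ by Lemma~\ref{lem:grow}.
So $P$ is a simple $\B_3$-module. As $x_3$ and $x_4$ act on it as polynomials in $x_6$, it is a
simple $\B_5$-module. Symmetrically, if $\dim P'=2$, then $P'$ is a simple $\A_2$-module.

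Suppose $\dim P=3$. The symmetric form $(v,(x_1-1)w)$ has odd rank, so is not alternating. Hence
$(v,x_1v)=(v,z)^2$ for a unique $z\neq0$, which is fixed by the centralizer of $x_1$. Apply
Lemma~\ref{lem:grow} to $W=\la z\ra$. It gives $W_3<W_4\leq P'^\perp$ with $\dim W_3\geq3$, so
$\dim P'=2$. Since $x_5$ preserves $W_3$, the simple $\A_2$-modules $P'$ and $x_5P'$ both lie in
$W_3^\perp$, of dimension at most $3$. They therefore meet, and so coincide. Then $P'$ is
invariant under the whole string, a contradiction.

Hence $\dim P=2$, and likewise $\dim P'=2$. Now
\[
P+x_2P=\A_2P=\A_2\B_5u=\B_5\A_2u=\B_5P'.
\]
By Lemma~\ref{lem:grow}(a), used from both ends, this subspace is invariant under all $x_i$ with
$i\neq3$ and under all $x_i$ with $i\neq4$. It has dimension at most $4$, contradicting simplicity.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:ranks}.}
The listed ranks occur by Propositions~\ref{prop:sp2} and~\ref{prop:odd},
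by~\cite[Theorem 1.4]{BL} for even $q$ in (a) and (c), and
by~\cite[Theorem 1.1 and Corollary 1.2]{Chen} in (d). None of the groups is cyclic, dihedral or
directly decomposable, so all their string C-group representations are irreducible of rank at
least $3$.

For even $q$, the upper bound in (a) is Theorem~\ref{thm:dim} for the natural module of
$\Sp(2m,q)$. The other upper bounds in (a)--(c) follow from Theorem~\ref{thm:dim} and
Proposition~\ref{prop:top}. Finally, for even $q\geq4$, the simple group $G_2(q)$ is an absolutely
irreducible subgroup of $\Sp(6,q)$. It contains no transvection, since otherwise it would be
generated by transvections, contrary to Theorem~\ref{thm:class}. So
Proposition~\ref{prop:string} excludes ranks above $6$, and Lemma~\ref{lem:six} excludes rank $6$.
\hfill$\Box$

\section{Final thoughts}
Brooksbank and Leemans conjectured that $\rk(G)$ is an interval for every finite simple group $G$
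other than $\Alt(11)$~\cite[Conjecture 5.1]{BL}. Theorem~\ref{thm:ranks} proves this for the simple
groups $\Omega(2m+1,q)$ with $m\geq2$ and $q\neq3$, and for $G_2(q)$ with $q\geq4$ even. We have
not settled the conjecture in general. For $\Omega(2m+1,3)$, our arguments bound the rank by $2m+1$
but give no matching construction. For the other classical families, a natural next step is to
describe the simple strings of lengths $d$ and $d-1$, extending Proposition~\ref{prop:string}.

\end{document}
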